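\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{propn}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\VE}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\Lm}{\Lambda}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title{Pinned trees in dense subsets of $\Z^d$: a uniform and nearly optimal modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lyall and Magyar showed that a set $A\subseteq\Z^d$, $d\geq5$, of upper Banach density $\delta>0$ contains a proportion $\delta^n-\VE$ of the pinned copies of a tree with $n$ long edges, after dilation by a suitable integer $q$. We obtain the proportion $((1-\VE)\delta)^n$ with one modulus for all trees, and with one threshold and one pin for all trees of a given height. Our modulus is polynomial in $1/\delta$, and the contribution of $\VE$ to $\log q$ is $\VE^{-2/(d-2)}$ up to logarithmic factors. We show that this exponent is optimal, that the threshold must depend on the height, and that the pinned theorem is false in $\Z^3$.
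\end{abstract}
\maketitle
\setlength{\parskip}{4pt}

\section{Introduction}

\subsection{Pinned configurations and existing results}

The upper Banach density of $A\subseteq\Z^d$ is
\[\delta^*(A)=\lim_{N\to\infty}\sup_{t\in\Z^d}N^{-d}\,\bigl|A\cap(t+[0,N)^d)\bigr|.\]
Magyar \cite{M1} proved that if $d\geq5$ and $\delta^*(A)>0$, then all large multiples of some square $q^2$ are squared distances in $A$. This is the lattice version of a theorem of Furstenberg, Katznelson and Weiss \cite{FKW}. Bulinski \cite{BU} extended it to trees, with $q$ depending on the number of vertices, and asked whether this dependence is needed. Lyall and Magyar \cite{LM} gave an unpinned statement without it. Their main result concerns \emph{pinned} trees, in the spirit of Bourgain's theorem \cite{B} in $\R^d$.

\begin{defn}[Pinned tree counts]
Let $S_\lm=\{y\in\Z^d:|y|^2=\lm\}$. A \emph{tree} $\Gamma$ with $n$ edges has vertices $0,1,\dots,n$, each $j\geq1$ being joined to a parent $i(j)<j$. The \emph{depth} of a vertex is its graph distance from $0$, and the \emph{height} of $\Gamma$ is the largest depth. For $x_0\in A$, $q\in\N$ and $\vec\lm=(\lm_1,\dots,\lm_n)\in\N^n$ put
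\[\cN_\Gamma(x_0;q,\vec\lm)=\frac{\bigl|\{(x_1,\dots,x_n)\in A^n:\ x_j-x_{i(j)}\in qS_{\lm_j}\text{ for }1\leq j\leq n\}\bigr|}{|S_{\lm_1}|\cdots|S_{\lm_n}|}.\]
\end{defn}

Given $d\geq5$, $A$, $\Gamma$ and $\VE>0$, Theorem 4 of \cite{LM} provides $q$ and $\Lm_0$ such that for every $\Lm_1\geq \Lm_0$ some $x\in A$ satisfies
\begin{equation}\label{old}
\cN_\Gamma(x;q,\vec\lm)>\delta^*(A)^n-\VE\qquad\text{whenever }\Lm_0\leq\lm_1,\dots,\lm_n\leq\Lm_1 .
\end{equation}
The modulus comes from a density increment argument and is a power of $\lcm\{r\leq C\VE^{-6}\}$. It has to be chosen, within a bounded range, after $A$: a parity example of Giannitsi and Palsson \cite{GP} shows that no single $q$ serves all sets of density $1/2$. The bound \eqref{old} is trivial unless $\VE\leq\delta^*(A)^n$. So even to find one pinned copy of $\Gamma$, this argument allows a modulus that is doubly exponential in $n$.

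\subsection{New results}

Throughout, $C$ and $c$ denote positive constants that depend only on $d$. Our main result makes the error in \eqref{old} multiplicative, with a modulus that does not depend on the tree.

\begin{thm}[Uniform Pinned Trees]\label{main}
Let $d\geq5$, $0<\VE\leq1/2$, and let $A\subseteq\Z^d$ have $\delta=\delta^*(A)>0$. There is $q\in\N$ with
\begin{equation}\label{qbound}
\log q\leq C\log(1/\delta)+C\VE^{-2/(d-2)}\log^C(2/\VE)
\end{equation}
and the following property. For each $h\in\N$ there is $\Lm_0=\Lm_0(A,\VE,h)$ such that for every $\Lm_1\geq\Lm_0$ some $x\in A$ satisfies
\begin{equation}\label{new}
\cN_\Gamma(x;q,\vec\lm)\geq\bigl((1-\VE)\,\delta\bigr)^n
\end{equation}
for all $n$, all trees $\Gamma$ with $n$ edges and height at most $h$, and all integers $\Lm_0\leq\lm_1,\dots,\lm_n\leq\Lm_1$.

If $24hn\leq\VE\delta\min_j|S_{\lm_j}|$, then \eqref{new} remains true when only copies with $n+1$ distinct vertices are counted.
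\end{thm}

Replacing $\VE$ by $\VE/(2n)$ recovers \eqref{old}. Taking $\VE=1/2$ gives a single $q\leq C\delta^{-C}$ that yields pinned copies of every finite tree. A power of $1/\delta$ is needed here, since $A=r\Z^d$ forces $r\mid q$. The second term of \eqref{qbound} is sharp up to logarithms, already for a single edge.

\begin{thm}[Sharpness of the Modulus]\label{sharp}
Let $d\geq5$ and $0<\VE\leq c$. There is a periodic set $A\subseteq\Z^d$ with $\delta^*(A)\geq1/2$ and the following property. If
\[\log q\leq c\,\bigl(\VE\log(1/\VE)\bigr)^{-2/(d-2)},\]
then for every $\Lm_0$ there is $\Lm_1$ such that each $x\in A$ satisfies
\[\frac{|A\cap(x+qS_\lm)|}{|S_\lm|}<\delta^*(A)-\VE\qquad\text{for some integer }\Lm_0\leq\lm\leq\Lm_1.\]
\end{thm}

Since $\cN_\Gamma$ allows vertices to coincide, one might hope for a threshold that is also independent of $h$. This fails even for unpinned walks.

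\begin{thm}[No Uniform Threshold]\label{walks}
For $d\geq1$ and $\VE>0$ there is $A\subseteq\Z^d$ with $\delta^*(A)\geq1-\VE$ and the following property. For all $q$ and $\Lm_0$ there are $n$ and perfect squares $\lm_1,\dots,\lm_n\geq\Lm_0$ for which no points $x_0,\dots,x_n\in A$, distinct or not, satisfy $|x_j-x_{j-1}|^2=q^2\lm_j$ for all $j$.
\end{thm}

In three dimensions no modulus works. This remains so if we ask for just one point on each sphere and confine the squared radii to a progression, such as $q^2(1+8\N)$, that consists of sums of three squares.

\begin{thm}[Failure in $\Z^3$]\label{three}
For $\VE>0$ there is $A\subseteq\Z^3$ with $\delta^*(A)\geq1-\VE$ and the following property. For all $b,m\in\N$ there is $m'\in\N$ such that, for every $x\in\Z^3$, the set $\{|x-y|^2:y\in A\}$ misses an entire residue class modulo $m'$ contained in $b+m\Z$.
\end{thm}

We do not settle the pinned problem for $d=4$, where the power of $2$ dividing $\lm$ would have to be restricted. Nor do we determine the correct power of the logarithm in \eqref{qbound}.

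\subsection{Outline of paper}

In Section \ref{S2} we reduce Theorem \ref{main} to two propositions about functions on the profinite completion of $\Z^d$. The ergodic setting is close to that of \cite{M0,BU}, and we count trees by the entropy of a branching random walk, a standard device for graph homomorphisms (see for example \cite{KR}). In Section \ref{S3} we choose the modulus, by a pigeonhole argument akin to Tao's entropy decrement \cite{T}. In Section \ref{S4} we control all steps of the walk at once, using Moser's iteration \cite{Mo}. The maximal inequalities needed for this are proved in Section \ref{S5}, and Theorems \ref{sharp}--\ref{three} are proved in Section \ref{S6}. Until then we assume $d\geq5$.

\section{Reduction to Functions on $\widehat\Z^d$}\label{S2}

\subsection{Local spherical averages}

Let $G=\widehat\Z^d$ be the inverse limit of the groups $(\Z/r\Z)^d$, with its Haar probability measure. Let $E_r$ denote averaging over the cosets of $rG$, and call $f$ \emph{$r$-periodic} if $E_rf=f$. Let $\Pi_r$ be the orthogonal projection onto the span of the characters of order exactly $r$, so that $E_m=\sum_{r\mid m}\Pi_r$. For $a\in\Z^d$ and $q\in\N$ we write
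\[f^{a,q}(x)=f(a+qx),\qquad\text{so that}\quad E_r(f^{a,q})=(E_{qr}f)^{a,q}.\]

For a reduced fraction $b/r\in(0,1]$ let $U_{b/r}f(x)=\int_Gf(x+y)e^{2\pi ib|y|^2/r}\,dy$. Then $U_{b/r}=E_rU_{b/r}E_r$, and
\begin{equation}\label{gauss}
\|U_{b/r}f\|_\infty\leq\|f\|_1,\qquad\|U_{b/r}f\|_2\leq(2/r)^{d/2}\|f\|_2,
\end{equation}
the latter by the usual bound for Gauss sums. Define
\begin{equation}\label{local}
\cM_\lm f=\frac1{\mathfrak S(\lm)}\sum_{b/r}e^{-2\pi ib\lm/r}\,U_{b/r}f,\qquad\cM_*f=\sup_{\lm\in\N}|\cM_\lm f|.
\end{equation}
Here $\mathfrak S(\lm)$ is the singular series for sums of $d$ squares, so $\cM_\lm1=1$ and $c\leq\mathfrak S(\lm)\leq C$. By \eqref{gauss} the series converges absolutely in $L^2$, and $\cM_*$ is bounded on $L^2$. The terms with $r\mid m$ add up to
\[\cB_{m,\lm}f(x)=m\int_Gf(x+y)\,1_{\{|y|^2\equiv\lm\ (\mathrm{mod}\ m)\}}\,dy.\]
Hence $\cM_\lm=\mathfrak S(\lm)^{-1}\lim_k\cB_{k!,\lm}$ is a positive operator. The Hardy--Littlewood asymptotic formula for sums of $d\geq5$ squares in residue classes says that, for every periodic $f$ and every $x$,
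\begin{equation}\label{HL}
\frac1{|S_\lm|}\sum_{y\in S_\lm}f(x+y)-\cM_\lm f(x)\to0\qquad(\lm\to\infty).
\end{equation}

\begin{defn}[Stability]\label{stable}
Let $g\geq0$ be bounded on $G$. Suppose that $\Omega\subseteq G$ satisfies $\cM_\lm(g1_\Omega)\geq1/2$ almost everywhere on $\Omega$, for all $\lm$. On $\Omega$ define
\[\cK f=\sup_\lm\frac{\cM_\lm(g1_\Omega f)}{\cM_\lm(g1_\Omega)},\qquad\ell_1=\sup_\lm\bigl(-\log\cM_\lm(g1_\Omega)\bigr)_+,\qquad\ell_{k+1}=\cK\ell_k .\]
We extend these functions by zero, and note that $0\leq\ell_k\leq1$. We call $g$ \emph{$\tau$-stable} if $\Omega$ can be chosen so that
\[\Omega'=\{x\in\Omega:\ g(x)>0\text{ and }\ell_k(x)\leq\tau\text{ for all }k\geq1\}\]
has positive measure.
\end{defn}

The number $\ell_k(x)$ bounds the expected loss of entropy at step $k$ of a random walk weighted by $g$ and started at $x$, whatever the step lengths are. The local form of Theorem \ref{main} is as follows.

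\begin{propn}[A stable residue class]\label{P1}
Let $0<\VE\leq1/2$, and let $g_0:G\to[0,1]$ have $\int g_0\geq\delta>0$. There are $a\in\Z^d$, an integer $q$ satisfying \eqref{qbound}, and numbers $D\geq\delta$ and $\tau>0$ such that $D^{-1}g_0^{a,q}$ is $\tau$-stable and $De^{-\tau}\geq\delta e^{-\VE/2}$.
\end{propn}

\subsection{Reduction of Theorem \ref{main} to Proposition \ref{P1}}

By a \emph{system} we mean an ergodic measure preserving action $T$ of $\Z^d$ on a probability space $(X,\mu)$, together with a measurable map $\pi:X\to G$ such that $\pi(T^y\omega)=\pi(\omega)+y$. The map $\pi$ carries $\mu$ to Haar measure, and we use it to regard functions and sets on $G$ as functions and sets on $X$. Write
\[\cA_\lm f(\omega)=\frac1{|S_\lm|}\sum_{y\in S_\lm}f(T^y\omega).\]

The set $\pi^{-1}(a+qG)$, with normalized measure, the action $y\mapsto T^{qy}$ and the map $(\pi-a)/q$, is again a system. It is ergodic because any invariant subset $Y$ is the intersection of $\pi^{-1}(a+qG)$ with the $T$-invariant set $\bigcup_yT^yY$. Passing to this \emph{subsystem} replaces a conditional expectation $g=\E(f\mid\pi)$ by $g^{a,q}$.

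We use two known inequalities on $\ell^2(\Z^d)$. They hold on every system by Calder\'on's transference principle \cite{C}. The first is the theorem of Magyar, Stein and Wainger \cite{MSW}:
\begin{equation}\label{MSW}
\bigl\|\sup_\lm|\cA_\lm f|\bigr\|_2\leq C\|f\|_2 .
\end{equation}
The second is \cite[Proposition 5]{LM}. Let $\eta>0$ and $m=\lcm\{r\leq C\eta^{-2}\}$. For $L$ a large odd multiple of $m$, let $f_{m,L}$ be the average of $f\circ T^y$ over $y\in m\Z^d\cap[-L/2,L/2]^d$. Then
\begin{equation}\label{moll}
\Bigl\|\sup_{\lm\geq\eta^{-4}L^2}|\cA_\lm(f-f_{m,L})|\Bigr\|_2\leq C\eta^{1/3}\|f\|_2 .
\end{equation}
These give the following form of Magyar's ergodic theorem \cite{M0}.

\begin{lem}\label{pointwise}
If $f$ is a bounded function on a system and $g=\E(f\mid\pi)$, then $\cA_\lm f-\cM_\lm g\to0$ almost everywhere as $\lm\to\infty$.
\end{lem}

\begin{proof}
Subsystems are ergodic, so the mean ergodic theorem gives $f_{m,L}\to E_mg$ in $L^2$ as $L\to\infty$. Write
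\[\cA_\lm f-\cM_\lm g=\cA_\lm(f-f_{m,L})+\cA_\lm(f_{m,L}-E_mg)+(\cA_\lm-\cM_\lm)E_mg+\cM_\lm(E_mg-g).\]
Apply \eqref{moll}, \eqref{MSW}, \eqref{HL} and the boundedness of $\cM_*$ to the four terms, and let $L\to\infty$. This gives
\[\bigl\|\limsup_{\lm\to\infty}|\cA_\lm f-\cM_\lm g|\bigr\|_2\leq C\eta^{1/3}\|f\|_2+C\|E_mg-g\|_2 .\]
The right side tends to zero with $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be the orbit closure of $(1_A,0)$ in $\{0,1\}^{\Z^d}\times G$ under $T^y(\xi,z)=(\xi(\cdot+y),z+y)$. Put $\pi(\xi,z)=z$ and $F=\{(\xi,z)\in X:\xi(0)=1\}$. Averaging over cubes that realize $\delta^*(A)$, taking a weak limit and choosing an ergodic component, we obtain a system with $\mu(F)\geq\delta$.

Apply Proposition \ref{P1} to $g_0=\E(1_F\mid\pi)$ and pass to the subsystem given by $a$ and $q$. We keep the same notation, so that $T^y$ now means the shift by $qy$. Then $\E(1_F\mid\pi)=Dg$, where $g$ is $\tau$-stable. Let $\Omega,\Omega',\ell_k$ be as in Definition \ref{stable}, and put $\theta=\VE/(24h)$.

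\emph{Step 1: the threshold.} Given $\Lm$, define sets $F_0\supseteq\dots\supseteq F_h$ as follows. Let $F_0=F\cap\Omega$, and let $F_{k+1}$ consist of the points of $F_k$ at which
\begin{equation}\label{good}
\bigl|\cA_\lm(1_{F_k}\phi)-D\cM_\lm(g1_\Omega\phi)\bigr|\leq\theta D\qquad\text{for all }\lm\geq\Lm\text{ and }\phi\in\{1,\ell_1,\dots,\ell_h\}.
\end{equation}
The left side is at most
\[\bigl|\cA_\lm(1_{F_0}\phi)-D\cM_\lm(g1_\Omega\phi)\bigr|+\cA_\lm(1_{F_0\setminus F_k}).\]
So Lemma \ref{pointwise}, \eqref{MSW} and induction on $k$ show that $\mu(F_0\setminus F_k)\to0$ as $\Lm\to\infty$. Since $\mu(F_0\cap\Omega')=D\int_{\Omega'}g>0$, we can fix $\Lm=\Lm_0$ with $\mu(F_h\cap\Omega')>0$. Choose $\omega=(\xi,z)\in F_h\cap\Omega'$ whose orbit avoids all the exceptional null sets, and abbreviate $\ell_k(T^y\omega)$ to $\ell_k(y)$.

\emph{Step 2: a random copy of the tree.} Let $\Gamma$ have height at most $h$ and let all $\lm_j\geq\Lm_0$. Put $Y_0=0$. For $j=1,\dots,n$ in turn, if $j$ has depth $k$, choose $Y_j$ uniformly from
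\[\mathcal Y_j=\{y\in Y_{i(j)}+S_{\lm_j}:\ T^y\omega\in F_{h-k}\}.\]
If $n\leq\theta\delta\min_j|S_{\lm_j}|$, we first delete $Y_0,\dots,Y_{j-1}$ from $\mathcal Y_j$. This removes at most $\theta D|S_{\lm_j}|$ points.

The point $T^{Y_{i(j)}}\omega$ lies in $F_{h-k+1}$. Let $\alpha\geq1/2$ be the value of $\cM_{\lm_j}(g1_\Omega)$ there. By \eqref{good}, $|\mathcal Y_j|\geq(\alpha-2\theta)D|S_{\lm_j}|>0$. So the process is well defined, and
\begin{equation}\label{choices}
\log|\mathcal Y_j|\geq\log\bigl(D|S_{\lm_j}|\bigr)-\ell_1(Y_{i(j)})-8\theta .
\end{equation}
For $1\leq s\leq h$, \eqref{good} also gives
\[\E\bigl(\ell_s(Y_j)\mid Y_0,\dots,Y_{j-1}\bigr)\leq\frac{\alpha\,\ell_{s+1}(Y_{i(j)})+\theta}{\alpha-2\theta}\leq\ell_{s+1}(Y_{i(j)})+12\theta .\]
Iterating along the path to the root, we find that every vertex $j$ of depth $k<h$ satisfies
\[\E\,\ell_1(Y_j)\leq\ell_{k+1}(\omega)+12k\theta\leq\tau+12(h-1)\theta .\]
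By \eqref{choices} and the chain rule, the Shannon entropy of $(Y_1,\dots,Y_n)$ is therefore
\[\sum_{j=1}^n\E\log|\mathcal Y_j|\geq\sum_{j=1}^n\log|S_{\lm_j}|+n(\log D-\tau-12h\theta)\geq\sum_{j=1}^n\log|S_{\lm_j}|+n(\log\delta-\VE).\]
Hence $(Y_1,\dots,Y_n)$ takes at least $((1-\VE)\delta)^n\prod_j|S_{\lm_j}|$ values. Each of them has $\xi(qY_j)=1$ for $0\leq j\leq n$.

\emph{Step 3: the pin.} By the definition of $X$, given $\Lm_1$ there is $x\in\Z^d$ with $\xi(y)=1_A(x+y)$ for all $|y|\leq qh\sqrt{\Lm_1}$. This $x$ lies in $A$ and does not depend on $\Gamma$ or $\vec\lm$. When all $\lm_j\leq\Lm_1$, the points $x_j=x+qY_j$ give the required copies.
\end{proof}

\subsection{Reduction of Proposition \ref{P1} to uniformly distributed functions}

Let $K=K(d)$ be a large constant, to be fixed in Section \ref{S3}. For small $\eta>0$ let $P_\eta$ be the least power of two exceeding $\eta^{-1/(d-2)}\log^K(1/\eta)$, and put $Q_\eta=\eta^{-20P_\eta^2}$. We write $L^p(g)$ for $L^p(G,g\,dx)$.

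\begin{propn}[Choice of the modulus]\label{P2}
Let $0<\eta\leq c$. Suppose that $g\geq0$ is bounded and
\[\int g\geq1-\eta,\qquad E_rg\leq1\ \text{ for }r\leq Q_\eta^2,\qquad E_rg\leq r^{1/8}\ \text{ for all }r.\]
Then for some $a$ and some $q\leq Q_\eta$, the function $g'=g^{a,q}$ satisfies $\int g'\geq1/2$, $E_rg'\leq r^{1/4}$ for all $r$, and $\|\cM_*(1-g')\|_{L^2(g')}\leq C\eta$.
\end{propn}

\begin{propn}[From one edge to all trees]\label{P3}
Let $0<\tau\leq c$. Suppose that $g\geq0$ is bounded, $\int g\geq1/2$, $E_rg\leq r^{1/4}$ for all $r$, and $\|\cM_*(1-g)\|_{L^2(g)}\leq\tau$. Then $g$ is $C\tau$-stable.
\end{propn}

\begin{proof}[Proof of Proposition \ref{P1}]
We use a density increment in which the required accuracy is relaxed as the density grows. Fix a small $c_0=c_0(d)>0$. To a function $g_1:G\to[0,1]$ of mean $\alpha\geq\delta$ attach the numbers
\[\sigma=\VE/2+\log(\alpha/\delta),\qquad\eta=c_0\min(1,\sigma).\]
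Starting from $g_1=g_0$, replace $g_1$ by some $g_1^{a,r}$ whenever
\[\text{(i)}\ \int g_1^{a,r}>\alpha r^{1/8},\qquad\text{or}\qquad\text{(ii)}\ \int g_1^{a,r}>\alpha e^\eta\ \text{ and }\ r\leq Q_\eta^2 .\]
The mean increases at each step and never exceeds $1$. So the moduli $r\geq2$ used in steps of type (i) have product at most $\delta^{-8}$. There are at most $c_0^{-1}\log(1/\delta)$ steps of type (ii) with $\sigma\geq1$, and each has $r\leq Q_{c_0}^2$. A step of type (ii) with $\sigma<1$ multiplies $\sigma$ by at least $1+c_0$, and has
\[\log r\leq C\sigma^{-2/(d-2)}\log^C(2/\VE).\]
Thus the process stops. Summing a geometric series, we see that the product of all the moduli used obeys \eqref{qbound}, and still does after multiplication by the final $Q_\eta$.

At the final stage put $D=\alpha e^\eta$. Then $g_1/D$ satisfies the hypotheses of Proposition \ref{P2}. Together with Proposition \ref{P3}, this yields $a$ and $q\leq Q_\eta$ such that $D^{-1}g_1^{a,q}$ is $C_1\eta$-stable, where $C_1$ does not depend on $c_0$. If $c_0\leq1/C_1$, then $De^{-C_1\eta}\geq\alpha e^{-\sigma}=\delta e^{-\VE/2}$.
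\end{proof}

It remains to prove Propositions \ref{P2} and \ref{P3}. Both rely on the next result, which is proved in Section \ref{S5}.

\begin{propn}[Local maximal inequalities]\label{P4}\
\begin{itemize}
\item[(i)] For all $r$ we have $\|\cM_*\Pi_rf\|_2\leq Cr^{1-d/2}\|\Pi_rf\|_2$. If $R\geq1$ and $\Pi_rf=0$ for all $r\leq R$, then $\|\cM_*f\|_2\leq CR^{(3-d)/2}\|f\|_2$.
\item[(ii)] If $0\leq v\leq1$ and $\int v\leq\beta\leq1/e$, then $\|\cM_*v\|_2\leq C\beta^{(d-2)/(d-1)}\log^C(1/\beta)$.
\item[(iii)] If $g\geq0$ is bounded and $E_rg\leq r^{1/4}$ for all $r$, then $\|\cM_*(gf)\|_{L^{11/5}(g)}\leq C\|f\|_{L^2(g)}$.
\end{itemize}
\end{propn}

\section{Proof of Proposition \ref{P2}}\label{S3}

Write $P=P_\eta$, $Q=Q_\eta$ and $u=1-g$. Since $\eta$ is small, $P\leq1/\eta\leq P^{d-2}$. By hypothesis $\int u\leq\eta$, and $0\leq E_ru\leq1$ for $r\leq Q^2$.

\subsection{Pigeonholing along a chain of moduli}

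Let $W_R=\lcm\{1,\dots,R\}$, so that $\log W_R\leq2R$. In this section $R$ runs over the powers of two in $[P,P^2]$. Put
\[q_j=\prod_RW_R^{\lfloor jP/R\rfloor}\qquad(0\leq j\leq2P).\]
Then $q_0=1$, each $q_j$ divides the next, and $q_jW_R\mid q_{j+R/P}$ for $j<P$. Also
\[\log q_{2P}\leq4P^2(1+\log_2P)\leq\log Q.\]
Thus $V_j=E_{q_j}u$ is a martingale with values in $[0,1]$ and mean at most $\eta$. The inequality $t\log t-t+1\geq(t-3)_+$ gives
\[\sum_{j<P}\int(V_{j+1}-3V_j)_+\leq\sum_{j<P}\int\bigl(V_{j+1}\log V_{j+1}-V_j\log V_j\bigr)\leq\eta\log(1/\eta).\]
Orthogonality of martingale differences gives
\[\sum_{j<P}\|V_{j+R/P}-V_j\|_2^2\leq\frac RP\,\|V_{2P}\|_2^2\leq\frac{\eta R}P .\]

Choose $j\in\{0,\dots,P-1\}$ and then $a$ modulo $q_j$ uniformly at random. Put
\[w=u^{a,q_j},\qquad\bar w=\int w=V_j(a),\qquad v=(E_{W_P}w-3\bar w)_+ .\]
Since $E_{q_jW_R}u-\gamma V_j=E_{q_jW_R}(V_{j+R/P}-\gamma V_j)$ for any constant $\gamma$, Jensen's inequality and the two bounds above show that
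\[\E\,\bar w\leq\eta,\qquad\E\int v\leq\frac{\eta\log(1/\eta)}P,\qquad\E\|E_{W_R}w-\bar w\|_2^2\leq\frac{\eta R}{P^2}.\]
In particular $Z=\sum_RR^{(3-d)/2}\|E_{W_R}w-\bar w\|_2$ has $\E Z\leq C\eta^{1/2}P^{1-d/2}\leq C\eta$. By Markov's inequality we can fix $j$ and $a$ so that
\begin{equation}\label{chosen}
\bar w\leq4\eta,\qquad\int v\leq\beta:=\frac{4\eta\log(1/\eta)}P,\qquad Z\leq C\eta .
\end{equation}

Let $q=q_j$ and $g'=g^{a,q}=1-w$. Then $1/2\leq\int g'\leq1$. For $r\leq Q$ we have $E_rg'\leq1$, and for $r>Q$ we have $E_rg'\leq(qr)^{1/8}\leq r^{1/4}$. Consequently every $r$-periodic function $f$ satisfies
\begin{equation}\label{weight}
\|f\|_{L^2(g')}\leq\|f\|_2\ \text{ if }r\leq Q,\qquad\|f\|_{L^2(g')}\leq r^{1/8}\|f\|_2\ \text{ in general}.
\end{equation}

\subsection{Estimating the maximal function}

We must show that $\|\cM_*w\|_{L^2(g')}\leq C\eta$. Decompose
\[w=E_{W_P}w+\sum_{R>P}(E_{W_R}-E_{W_{R/2}})w+\sum_{r\nmid W_{P^2}}\Pi_rw .\]
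The operator $\cM_*$ preserves $r$-periodicity, and $W_{P^2}\leq Q$. By \eqref{weight} we may therefore use the unweighted norm for the first two parts.

For the first part, $0\leq E_{W_P}w\leq12\eta+v$ and $0\leq v\leq1$. Moreover
\[\eta^2\leq\beta\leq4\eta^{(d-1)/(d-2)}\log^{1-K}(1/\eta).\]
If $K$ is large enough, Proposition \ref{P4}(ii) gives $\|\cM_*E_{W_P}w\|_2\leq12\eta+\|\cM_*v\|_2\leq C\eta$.

In the second part, the term indexed by $R$ is annihilated by $\Pi_r$ for all $r\leq R/2$, and its $L^2$ norm is at most $\|E_{W_R}w-\bar w\|_2$. By Proposition \ref{P4}(i), this part contributes at most $CZ\leq C\eta$.

In the third part all $r$ exceed $P^2$. For $k\geq1$ let $I_k$ be the set of integers $r\leq\eta^{-4}$ in $(kP^2,(k+1)P^2]$. Their least common multiple $m$ is at most $\eta^{-4P^2}\leq Q$. Hence $0\leq E_mw\leq1$, and by \eqref{chosen}
\[\sum_{r\in I_k}\|\Pi_rw\|_2^2\leq\|E_mw\|_2^2\leq4\eta .\]
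By \eqref{weight}, Proposition \ref{P4}(i) and Cauchy--Schwarz, the terms with $r\leq\eta^{-4}$ contribute at most
\[C\sum_{k\geq1}(kP^2)^{1-d/2}P\eta^{1/2}\leq CP^{3-d}\eta^{1/2}\leq C\eta .\]
For $r>\eta^{-4}$ we use $\|\Pi_rw\|_2\leq\|E_rg'\|_2\leq r^{1/8}$. These terms contribute at most
\[C\sum_{r>\eta^{-4}}r^{1/8}\,r^{1-d/2}\,r^{1/8}\leq C\sum_{r>\eta^{-4}}r^{-5/4}\leq C\eta .\]
This completes the proof.\qed

\section{Proof of Proposition \ref{P3}}\label{S4}

In this section all norms refer to the measure $d\nu=g\,dx$, whose total mass lies in $[1/2,1]$.

\subsection{Construction of $\Omega$}

Define an increasing sequence of sets by
\[B_0=\{\cM_*(1-g)>1/4\},\qquad B_{j+1}=B_0\cup\{\cM_*(g1_{B_j})>1/4\}.\]
Chebyshev's inequality and Proposition \ref{P4}(iii) give
\[\nu(B_0)\leq16\tau^2,\qquad\nu(B_{j+1})\leq16\tau^2+C\nu(B_j)^{11/10}.\]
As $\tau$ is small, induction shows that $\nu(B_j)\leq32\tau^2$ for all $j$. So $B=\bigcup_jB_j$ has $\nu(B)\leq32\tau^2$. Let $\Omega=G\setminus B$. Letting $j\to\infty$, we get $\cM_*(g1_B)\leq1/4$ almost everywhere on $\Omega$. Hence, on $\Omega$,
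\[\cM_\lm(g1_\Omega)\geq1-\cM_*(1-g)-\cM_*(g1_B)\geq1/2,\]
as Definition \ref{stable} requires. Since $-\log t\leq2(1-t)$ on $[1/2,1]$, we also obtain
\begin{equation}\label{first}
\|\ell_1\|_2\leq2\|\cM_*(1-g)\|_2+2\|\cM_*(g1_B)\|_2\leq C\tau .
\end{equation}

\subsection{Iteration}

For $f\geq0$, Proposition \ref{P4}(iii) gives $\|\cK f\|_{11/5}\leq C\|f\|_2$. Used directly, this would lose a constant factor at each step. However, H\"older's inequality for positive operators gives $(\cK f)^t\leq\cK(f^t)$ for $t\geq1$, and so
\[\|\cK f\|_{11t/5}\leq C^{1/t}\|f\|_{2t}.\]
With $t_k=(11/10)^{k-1}$ this reads $\|\ell_{k+1}\|_{2t_{k+1}}\leq C^{1/t_k}\|\ell_k\|_{2t_k}$. The series $\sum_k1/t_k$ converges, so \eqref{first} implies $\|\ell_k\|_{2t_k}\leq C_2\tau$ for all $k$, where $C_2=C_2(d)$. For a large absolute constant $H$, Chebyshev's inequality now gives
\[\nu\bigl(\{\sup_k\ell_k>HC_2\tau\}\bigr)\leq\sum_{k\geq1}H^{-2t_k}\leq\frac18 .\]
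Since $\nu(\Omega)\geq1/4$, the function $g$ is $HC_2\tau$-stable.\qed

\section{The Local Spherical Maximal Function}\label{S5}

We now prove Proposition \ref{P4}. By \eqref{local},
\begin{equation}\label{triangle}
\cM_*f\leq C\sum_{b/r}|U_{b/r}f| .
\end{equation}

\subsection{Proof of Part (i)}

We have $U_{b/m}\Pi_r=0$ unless $r\mid m$. So \eqref{triangle} and \eqref{gauss} give
\[\|\cM_*\Pi_rf\|_2\leq C\sum_{m:\,r\mid m}m^{1-d/2}\|\Pi_rf\|_2\leq Cr^{1-d/2}\|\Pi_rf\|_2 .\]
The second assertion follows by summing over $r>R$ and using Cauchy--Schwarz.

\subsection{Proof of Part (ii)}

We work one prime at a time and then tensorize, as for hypercontractive inequalities \cite{Be}. Let $d-2\leq t<d-1$, and let $\rho=t/(t-1)\leq2$ be the dual exponent. All constants below are uniform in $t$. Let $N(m)$ be the $L^\rho\to L^2$ norm of $\cB_m^*f=\sup_\lm\cB_{m,\lm}|f|$ on $(\Z/m\Z)^d$, with the uniform probability measure.

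If $m$ and $m'$ are coprime, the Chinese remainder theorem gives $\cB^*_{mm'}f\leq\cB_m^*\cB_{m'}^*f$, where the two operators act in separate variables $x$ and $x'$. By Minkowski's integral inequality,
\[\|\cB^*_{mm'}f\|_2\leq N(m)\bigl\|\|\cB^*_{m'}f\|_{L^\rho_x}\bigr\|_{L^2_{x'}}\leq N(m)\bigl\|\|\cB^*_{m'}f\|_{L^2_{x'}}\bigr\|_{L^\rho_x}\leq N(m)N(m')\|f\|_\rho .\]

Now let $m=p^k$ with $p$ prime, and let $f\geq0$ have mean $1$. Then
\[\cB_m^*f\leq1+\sum_{j=1}^k\sum_b|U_{b/p^j}f| .\]
Split $f=f_1+f_2$ with $f_1=\min(f,2)$. To $f_1$ we apply the $L^2$ bound in \eqref{gauss}. To $f_2$ we apply the bound $\|U_{b/r}f_2\|_2\leq\|U_{b/r}f_2\|_t\leq Cr^{-d/t}\|f_2\|_\rho$, obtained by interpolation in \eqref{gauss}. As $1-d/t\leq-1/(d-1)$, the sums over $j$ are geometric, and
\[\|\cB_m^*f\|_2\leq1+Cp^{1-d/2}+Cp^{1-d/t}\|f_2\|_\rho .\]
The inequality $s^\rho\geq1+\rho(s-1)+c(s-2)_+^\rho$, valid for $s\geq0$, gives $\|f\|_\rho^\rho\geq1+c\|f_2\|_\rho^\rho$. By H\"older's inequality for sums of two terms,
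\[1+Cp^{1-d/t}\|f_2\|_\rho\leq(1+Cp^{t-d})^{1/t}\,\|f\|_\rho .\]
Thus $N(p^k)\leq1+Cp^{-3/2}+Cp^{t-d}$. Multiplying over the primes, we get
\[N(m)\leq C\zeta(d-t)^C\leq C(d-1-t)^{-C}\qquad\text{for all }m.\]
Since $\sup_\lm|\mathfrak S(\lm)\cM_\lm v-\cB_{k!,\lm}E_{k!}v|\to0$ in $L^2$ as $k\to\infty$, it follows that
\[\|\cM_*v\|_2\leq C(d-1-t)^{-C}\|v\|_\rho\leq C(d-1-t)^{-C}\beta^{1-1/t}.\]
The choice $t=d-1-1/\log(1/\beta)$ gives (ii).

\subsection{Proof of Part (iii)}

The linear map $f\mapsto U_{b/r}(gf)$ has norm at most $1$ from $L^1(g)$ to $L^\infty(g)$. Its values are $r$-periodic, and $|E_r(gf)|^2\leq E_rg\cdot E_r(g|f|^2)$. Hence
\[\int|U_{b/r}(gf)|^2g\leq r^{1/4}(2/r)^d\,\|E_r(gf)\|_2^2\leq Cr^{1/2-d}\int|f|^2g .\]
So its norm on $L^2(g)$ is at most $Cr^{-9/4}$. By the Riesz--Thorin theorem, its norm from $L^{11/6}(g)$ to $L^{11/5}(g)$ is at most $Cr^{-45/22}$. These bounds are summable over all fractions $b/r$, because $45/22>2$. Finally $\|f\|_{L^{11/6}(g)}\leq\|f\|_{L^2(g)}$ since $\int g\leq1$, and (iii) follows from \eqref{triangle}.\qed

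\section{Proofs of Theorems \ref{sharp}, \ref{walks} and \ref{three}}\label{S6}

\subsection{Proof of Theorem \ref{sharp}}

Let $P=c_1(\VE\log(1/\VE))^{-1/(d-2)}$. Let $\mathcal P$ be the set of primes in $(P,2P]$, and put
\[N=|\mathcal P|,\qquad J=\lfloor2^{-d-3}P\rfloor,\qquad\gamma=\tfrac14N(2P)^{1-d}.\]
Since $N$ is comparable to $P/\log P$, we can fix $c_1=c_1(d)$ so that $4\VE\leq\gamma<1$ for all small $\VE$. Taking integer parts coordinatewise, define
\[A=\{x\in\Z^d:\ \lfloor x/p^j\rfloor\notin p\Z^d\ \text{ for all }p\in\mathcal P\text{ and }0\leq j<J\}.\]
This set is periodic, and $\delta^*(A)\geq1-JNP^{-d}\geq1-\gamma/4$.

Because $JN\log P\geq cP^2$, the hypothesis of the theorem allows us to assume $q<P^{JN/2}$. Then $\mathcal P'=\{p\in\mathcal P:p^J\nmid q\}$ has at least $N/2$ elements. Let $x\in A$ and $p\in\mathcal P'$, and let $p^j$ be the exact power of $p$ dividing $q$. The vector
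\[\lfloor(x+qy)/p^j\rfloor=\lfloor x/p^j\rfloor+(q/p^j)\,y\]
lies in $p\Z^d$ for $y$ in exactly one class $y_p$ modulo $p$. We have $y_p\neq0$ because $x\in A$ and $j<J$. Thus $1_A(x+qy)\leq f(y)$, where $f$ is the indicator function of the set of $y$ with $y\not\equiv y_p\pmod p$ for all $p\in\mathcal P'$.

Suppose that $\lm\equiv|y_p|^2\pmod p$ for all $p\in\mathcal P'$. By Hensel's lemma, the class $y_p$ contributes exactly $p^{1-d}$ to $\cB_{p^k,\lm}1$ for each $k\geq1$. Also $\cB_{p^k,\lm}1\leq1+Cp^{1-d/2}\leq2$. By the Chinese remainder theorem,
\[\cM_\lm f(0)\leq\prod_{p\in\mathcal P'}\bigl(1-\tfrac12p^{1-d}\bigr)\leq e^{-\gamma}<1-\gamma/2\leq\delta^*(A)-\VE .\]
Only finitely many functions $f$ arise as $x$ varies, so \eqref{HL} applies uniformly to them. Hence every sufficiently distant interval of $\prod_{p\in\mathcal P}p$ integers contains a suitable $\lm$ for each $x\in A$.\qed

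\subsection{Proof of Theorem \ref{walks}}

Choose primes $r_1<r_2<\cdots$ with $r_{k+1}\geq100d\,r_1\cdots r_k$. Let $H_k$ be the set of points of $\Z^d$ within distance $r_k/20$ of $r_k\Z^d$. It has period $r_k$ and density at least $c$. The distance between two points of $H_k$ is either at most $r_k/10$ or at least $9r_k/10$.

Partition $\N$ into consecutive finite intervals $I_1,I_2,\dots$ with $(1-c)^{|I_i|}\leq2^{-i}\VE$, and let
\[A=\bigcap_{i\geq1}\ \bigcup_{k\in I_i}H_k .\]
If $k=\max I_i$, then the sets $H_1,\dots,H_k$ are independent on the discrete cube $[0,r_1\cdots r_k)^d$, and every $H_l$ with $l>k$ contains this cube. Hence $\delta^*(A)\geq1-\VE$.

Given $q$ and $\Lm_0$, take $I_i=\{a+1,\dots,b\}$ with $i$ large. For each $k\in I_i$ there is then a multiple $s_k$ of $q$ with $|s_k-r_k/2|\leq r_k/20$ and $(s_k/q)^2\geq\Lm_0$. Define finite sequences of step lengths by letting $\mathbf w_a$ be empty and
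\[\mathbf w_k=(\mathbf w_{k-1},\,s_k,\,\mathbf w_{k-1})\qquad(a<k\leq b).\]
By induction, the entries of $\mathbf w_k$ sum to at most $r_k$.

We claim that every walk in $A$ with step lengths $\mathbf w_k$ visits $\bigcup_{k<l\leq b}H_l$. For $k=a$ this holds by the definition of $A$. For $k>a$, the induction hypothesis gives a vertex in $\bigcup_{k\leq l\leq b}H_l$ on each side of the middle step. The distance between these two vertices is within $2r_{k-1}$ of $s_k$, so it lies between $2r_k/5$ and $3r_k/5$. They cannot both belong to $H_k$, and the claim follows. For $k=b$ the union is empty, so $A$ contains no walk with step lengths $\mathbf w_b$.\qed

\subsection{Proof of Theorem \ref{three}}

Write $p\,\|\,z$ if $p\mid z$ and $p^2\nmid z$. The sum of $1/p$ over the primes $p\equiv3\pmod4$ diverges. So for each $j\geq1$ there is a finite set $\mathcal P_j$ of such primes, all larger than $j$, with $\prod_{p\in\mathcal P_j}(1-p^{-1}+p^{-2})\leq2^{-j}\VE$. The set
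\[B=\{z\in\widehat\Z:\ \text{for every $j$ there is $p\in\mathcal P_j$ with }p\,\|\,z\}\]
therefore has measure at least $1-\VE$. By Birkhoff's ergodic theorem there is $t\in\widehat\Z$ for which
\[A=\{y\in\Z^3:\ y_3+t\in B\}\]
has density at least $1-\VE$.

Given $b$ and $m$, put $m'=m\prod_{p\in\mathcal P_m}p^2$. For $x\in\Z^3$ let $a=x_3+t$. Consider the class of $\lm$ modulo $m'$ defined by $\lm\equiv b\pmod m$ and, for each $p\in\mathcal P_m$,
\[\lm\equiv a^2\ (\mathrm{mod}\ p^2)\ \text{ if }p\nmid a,\qquad\lm\equiv p\ (\mathrm{mod}\ p^2)\ \text{ if }p\mid a .\]
Suppose that $y\in A$ and that $\lm=|x-y|^2$ lies in this class. Put $z=y_3+t$ and choose $p\in\mathcal P_m$ with $p\,\|\,z$. Modulo $p^2$, the integer
\[(y_1-x_1)^2+(y_2-x_2)^2=\lm-(z-a)^2\]
is congruent to $2az$ in the first case and to $p$ in the second. So it is divisible by $p$ exactly once. As $p\equiv3\pmod4$, this is impossible for a sum of two squares.\qed

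\end{document}
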